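\documentclass[prl,notitlepage,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Lifetime of local integrals of motion in metastable states of the Bose-Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the metastable state which a one-dimensional lattice Bose gas reaches after a quench from the atomic Mott state to a large interaction $U$, and how long this state lives. We treat the non-integrable Bose-Hubbard model itself, in the thermodynamic limit and without truncating the occupations. For $\hbar/J\ll t\ll\hbar U^2/J^3$, where $J$ is the tunneling, we prove that local observables obey a non-equilibrium Mazur equality with one term per quasiparticle species, up to errors $o(J^2/U^2)$. Parity correlations are thermal to this accuracy, whereas the single-particle correlation at distance two takes only $2/3$ of its thermal value. The time window is optimal: at $t=\tau\hbar U^2/J^3$ a local integral of motion of the effective quadratic model has changed by a relative amount of order $\tau$. Both results follow from an expansion in the collision histories of a classical gas of doublons and holes, every truncation of which has a rigorous error bound.
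\end{abstract}

\maketitle

Ultracold atoms can be kept isolated for so long that the stages of their relaxation can be observed separately. One-dimensional gases first settle into non-thermal states \cite{Kinoshita,Gring}, which decay on a much longer time scale \cite{Tang}. A particularly clean protocol starts from one atom on each site of an optical lattice and suddenly allows the atoms to tunnel. Pairs of doublons and holes are then emitted, and their correlations have been measured site by site \cite{Cheneau}. Simulations of such quenches find stationary values after a few tunneling times \cite{Kollath,Biroli,Sorg}. At strong interaction, however, the excitations are so dilute that the accessible sizes and times cannot reveal the later fate of this state \cite{Sorg}.

Metastable states are commonly described by a nearby integrable model and its generalized Gibbs ensemble (GGE) \cite{Rigol,Kollar}, in which the most local integrals of motion matter most \cite{Fagotti}. For the Mott quench, Barmettler and Kollath \cite{BK} used a quadratic model of fermionized doublons and holes \cite{Barmettler}. They expanded the deviation from a thermal ensemble in a non-equilibrium Mazur series \cite{Mazur,Sirker} and found that the first non-trivial term nearly exhausts it at short distances. Neither the quadratic approximation nor the truncation came with an error bound, and the time scale set by the non-integrable terms was left as a question.

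Two other lines of work bear on this question. Kinetic equations \cite{Bertini,Queisser} and the semiclassical method \cite{Sachdev,Rieger,Kormos} describe the collisions of quasiparticles, but rest on a closure or on a classical ansatz. Closest to our setting, Muth, Petrosyan and Fleischhauer \cite{Muth} observed that impenetrable lattice defects with different hopping amplitudes redistribute their momenta in two-body collisions, at a rate which they estimated as $J$ times the density. Rigorous prethermalization theorems \cite{Abanin,Gallone}, stated for finite local dimension, show that a dressed interaction energy survives for exponentially long times. They do not identify the metastable state or the time at which its other integrals of motion decay.

Here we settle both points for the Mott quench at strong coupling. We prove that the one-term Mazur equality is asymptotically exact in the full Bose-Hubbard chain up to times $o(\hbar U^2/J^3)$, and that it fails on the scale $\hbar U^2/J^3$. The classical picture of Refs.~\cite{Rieger,Kormos,Muth} guides the argument. Our contribution is to derive it from the Schr\"odinger equation, with errors small enough to give matching upper and lower bounds on the lifetime.

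We set $\hbar=J=1$ and $\eps=J/U$. For $L$ atoms on a ring of $L$ sites the Bose-Hubbard Hamiltonian is
\begin{equation}
H=V/\eps+K,\qquad V=\tfrac12\sum_j(n_j-1)^2,\qquad K=-\sum_j(a_j^\dagger a_{j+1}+\text{h.c.}).
\end{equation}
The initial state $\ket{\psi_0}$ has one atom per site. We write $\ket{\sigma,x}$ for the state with a doublon ($\sigma=+$) or a hole ($\sigma=-$) at site $x$. These particles hop with amplitudes $J_+=2$ and $J_-=1$.

By an \emph{observable} $O$ we mean a fixed Hermitian, number-conserving operator on finitely many sites, whose norm is at most $C(1+N)^2$ when these sites hold $N$ atoms. Put $O_0=\bra{\psi_0}O\ket{\psi_0}$. Let $O_{\rm vac}$ be the Taylor polynomial of order $\eps^2$ of its ground-state expectation on any fixed, sufficiently large ring. Its overlap with a particle of momentum $k$ is the trigonometric polynomial
\begin{equation}
o_\sigma(k)=\sum_{x,y}e^{-ik(x-y)}\bra{\sigma,x}O-O_0\ket{\sigma,y}.
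\end{equation}
To remove oscillations at frequency $U$ we average over one tunneling time, with a fixed smooth probability density $w$ supported in $[0,1]$:
\begin{equation}
\av{O}_t=\lim_{L\to\infty}\int ds\,w(s)\bra{\psi_0}e^{iH(t+s)}Oe^{-iH(t+s)}\ket{\psi_0}.
\end{equation}
The thermodynamic limit is thus taken before $\eps\to0$.

Our first result identifies the metastable state. If $\eps\to0$ and $t\to\infty$ in any way such that $\eps^2t\to0$, then
\begin{equation}\label{gge}
\av{O}_t=\av{O}_{\rm GGE}+o(\eps^2),\qquad
\av{O}_{\rm GGE}:=O_{\rm vac}+\eps^2\sum_\sigma\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,8\sin^2\!k\;o_\sigma(k).
\end{equation}
The grand-canonical state with the energy and density of $\ket{\psi_0}$ gives instead
\begin{equation}\label{therm}
\av{O}_{\rm therm}=O_{\rm vac}+\eps^2\sum_\sigma\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,4\,o_\sigma(k)+o(\eps^2).
\end{equation}
Subtracting, we obtain
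\begin{equation}\label{mazur}
\av{O}_t-\av{O}_{\rm therm}=-4\eps^2\sum_\sigma\int_{-\pi}^{\pi}\frac{dk}{2\pi}\cos2k\;o_\sigma(k)+o(\eps^2).
\end{equation}
The local integrals of motion of Ref.~\cite{BK} are $I_{\sigma,\alpha}=\sum_k\cos(\alpha k)\,n_{k,\sigma}$, where $n_{k,\sigma}$ are the quasiparticle occupations. Equation \eqref{mazur} is therefore a Mazur equality with one term per species. It is the term retained in Ref.~\cite{BK}, where $I_{\sigma,1}$ is first orthogonalized against number and energy. Indeed, the dispersion used there is $U/2-2J_\sigma\cos k+8\eps\sin^2k+O(\eps^2)$, so the orthogonalized function is asymptotically proportional to $\cos2k$.

Equation \eqref{mazur} tells us which observables look thermal. Any function of the occupation numbers has constant $o_\sigma$, so parity and finite string correlations are thermal up to $o(\eps^2)$. For example, the ground state contains a neighbouring pair of either orientation with amplitude $\sqrt2\eps$. The connected nearest-neighbour parity correlation is then $16\eps^2+o(\eps^2)$ in both states.

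Single-particle correlations behave differently. For $O=\frac12(a_0^\dagger a_2+\text{h.c.})$ we have $o_\sigma=J_\sigma\cos2k$. A pair at distance two has ground-state amplitude $3\sqrt2\eps^2$, so $O_{\rm vac}=3(\sqrt2\eps)^2+2\sqrt2\cdot3\sqrt2\eps^2=18\eps^2$, as in Ref.~\cite{Damski}. Hence
\begin{equation}
\av{a_0^\dagger a_2}_t=12\eps^2+o(\eps^2),\qquad \av{a_0^\dagger a_2}_{\rm therm}=18\eps^2+o(\eps^2).
\end{equation}
For this observable the relative deviation from equilibrium survives as $U\to\infty$.

Our second result is that the time window in \eqref{gge} cannot be extended. Let $c_j$ be the Jordan-Wigner operator which annihilates a hole, and put
\begin{equation}
Q=q^\dagger q,\qquad q=2^{-M}\sum_{j=0}^M\binom Mj c_j .
\end{equation}
This observable has $o_-(k)=\cos^{2M}(k/2)$ and $o_+=0$. To leading order it is the density of a finite combination of the $I_{-,\alpha}$. Fix any $\tau_0>0$. There are $M$ and $c>0$, and for each observable a constant $C$, such that whenever $\eps^2t\to\tau\in(0,\tau_0]$,
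\begin{equation}\label{life}
\limsup_{\eps\to0}\frac{|\av{O}_t-\av{O}_{\rm GGE}|}{\eps^2}\le C\tau,\qquad
\liminf_{\eps\to0}\frac{\av{Q}_t-\av{Q}_{\rm GGE}}{\eps^2}\ge c\tau .
\end{equation}
The lifetime of the GGE is therefore of order $\hbar U^2/J^3$ exactly. Below, constants may depend on $O$ and $\tau_0$, but not on $\eps$ or $t$.

Both \eqref{gge} and \eqref{life} follow from a comparison with a classical gas. It lives on a circle of fixed length $\ell>v_*\tau_0$, where $v_*\ge16$ is an absolute constant determined below. A \emph{source} $(X,k)$, with $0<k<\pi$, emits at time zero from the point $X$ a doublon and a hole. The left one has momentum $-k$ and the right one has momentum $k$. For each of the two orientations the sources form an independent Poisson process of intensity $(4/\pi)\sin^2k\,dk\,dX$. The number $n$ of sources has mean $4\ell$. Particles move with velocity $2J_\sigma\sin k$ and keep their order. When two neighbours with hopping amplitudes $J_1,J_2$ meet, they switch to the other solution of energy and momentum conservation:
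\begin{equation}\label{coll}
k_1'+k_2'=k_1+k_2=:P,\qquad e^{ik_1'}=e^{-ik_1}\frac{J_1+J_2e^{iP}}{J_1+J_2e^{-iP}}.
\end{equation}
This reverses their relative velocity. For equal species it is just the exchange of momenta.

We call a choice of sources a \emph{history}. It is \emph{regular} if up to time $\tau$ there are finitely many collisions, no three particles meet, and no collision occurs at $\tau$ itself. For $\tau=0$ all histories count as regular. Regular histories with distinct source positions form an open set. Define the momentum distribution which they produce, and the weight which they miss, by
\begin{equation}
\int f\,d\nu^\tau_\sigma=\frac1\ell\,\mathbb E\Big[\mathbf 1_{\rm reg}\sum_{i:\,\sigma_i=\sigma}f\big(k_i(\tau)\big)\Big],\qquad
\Delta(\tau)=\frac1\ell\,\mathbb E\big[n(1-\mathbf 1_{\rm reg})\big]=4-\int d\nu_\sigma^\tau .
\end{equation}
We shall prove that for $t\to\infty$ and $\eps^2t\to\tau\in[0,\tau_0]$,
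\begin{equation}\label{kin}
\frac{\av{O}_t-O_{\rm vac}}{\eps^2}=\sum_\sigma\int o_\sigma\,d\nu_\sigma^\tau+e_\eps,\qquad \limsup_{\eps\to0}|e_\eps|\le C\Delta(\tau).
\end{equation}
Moreover, $\liminf e_\eps\ge0$ if $O\ge0$ and $O_0=0$. The proof also applies if only a measurable subset of the regular histories is kept, for example those with a bounded number of collisions. In contrast to the non-equilibrium Mazur series, every truncation thus has an error bound.

Let us first deduce our two results from \eqref{kin}. At $\tau=0$ we have $\Delta=0$ and $d\nu^0_\sigma=(4/\pi)\sin^2k\,dk$, which is \eqref{gge}. For $\tau>0$, no collision occurs if all sources are more than $8\tau$ apart, since speeds are at most $4$. Given one source, the others are again Poisson distributed, and this condition fails with probability at most $C_1\tau$, where $C_1=64+128\ell$. Collision-free histories therefore contribute at least $(1-C_1\tau)\nu_\sigma^0$ to $\nu_\sigma^\tau$. The total mass is at most $4$, so $\Delta(\tau)\le4C_1\tau$ and $\int|d\nu^\tau_\sigma-d\nu_\sigma^0|\le8C_1\tau$. This gives the upper bound in \eqref{life}.

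For the lower bound we show that collisions fill the zero of $\sin^2k$ at $k=0$. Take exactly two sources at a distance $d\in(2\tau,3\tau)$, both with the doublon on the left. Let the right source have $(\cos k_2,\sin k_2)=(4/5,3/5)$ and the left one $k_1=k_2+\pi/2$. The inner hole and doublon have velocities $8/5$ and $-12/5$ and meet at time $d/4<\tau$. By \eqref{coll} they leave with momenta $0$ and $\pi/2$. The next collision, between this doublon and the right hole, would occur at time $4d/7>\tau$.

By continuity and scaling, there is exactly one collision for all $(k_1,k_2)$ in a neighbourhood which does not depend on $\tau$. The map from $(k_1,k_2)$ to $P$ and the outgoing hole momentum has Jacobian $\pm1$. Integrating over $d$, we find $c_1,\kappa>0$ with
\begin{equation}
d\nu_-^\tau\ge(1-C_1\tau)\,d\nu_-^0+c_1\tau\,\mathbf 1_{|k|<\kappa}\,dk .
\end{equation}
The integral of $\cos^{2M}(k/2)$ against $d\nu^0_-$ is $O(M^{-3/2})$, while its integral over $|k|<\kappa$ is of order $M^{-1/2}$. For large $M$ the gain exceeds the loss by $c\tau$. Since $Q\ge0$ and $Q_0=0$, the sign statement after \eqref{kin} completes the proof of \eqref{life}.

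We now derive \eqref{kin} in three steps. We pass to a ring of about $\ell/\eps^2$ sites, transform to a frame in which this ring contains only a few pairs, and follow these pairs through their collisions.

The \emph{first step} requires a light cone whose velocity does not depend on $U$. We use the weighted operator norm and the method of Yin and Lucas \cite{Yin}, and include the short argument needed here. Consider $m$ sites, with hopping on any subset of the bonds. Let $\rho=\bigotimes_x\rho_x$ with $\rho_x=2^{-n_x-1}$. We represent an operator $Y$ by $\Psi_Y=\rho^{1/4}Y\rho^{1/4}$, viewed as a vector with the Hilbert-Schmidt norm. As $\rho$ commutes with $H$, the vector $\Psi=\Psi_{O(t)}$ obeys $\dot\Psi=i[H,\Psi]$. Define
\[
\mathcal B_x\Psi=\sqrt2\,a_x\Psi-\Psi a_x,\qquad \mathcal C_x\Psi=\sqrt2\,\Psi a_x^\dagger-a_x^\dagger\Psi .
\]
Both maps annihilate the on-site vector $\rho_x^{1/2}$. They send $\Psi_Y$ to constant multiples of $\Psi_{[a_x,Y]}$ and $\Psi_{[a_x^\dagger,Y]}$. Multiplying out shows that for $x\ne y$
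\begin{equation}\label{hop}
[a_x^\dagger a_y,\Psi]=(\mathcal B_x^\dagger\mathcal B_y-\mathcal C_y^\dagger\mathcal C_x)\Psi .
\end{equation}

Let $\mathcal P_x$ project onto the orthogonal complement of $\rho_x^{1/2}$. Put $\mathcal M_x\Psi=n_x\Psi+\Psi n_x+\Psi$, $\mathcal F_x=\mathcal P_x\mathcal M_x\mathcal P_x$ and $f_x=(\Psi,\mathcal F_x\Psi)^{1/2}$. The interaction $[V,\cdot\,]$ commutes with $\mathcal F_x$. The four maps $\mathcal B_x$, $\mathcal C_x$, $[\mathcal F_x,\mathcal B_x]$ and $[\mathcal F_x,\mathcal C_x]$ annihilate $\rho_x^{1/2}$. They are also bounded relative to $\mathcal M_x^{1/2}$, because $\mathcal F_x-\mathcal M_x$ has finite rank on site $x$ and exponentially decaying matrix elements. Applied to $\Psi$, each therefore has norm at most $Cf_x$. With \eqref{hop} this gives
\[
\frac{d}{dt}f_x^2\le Cf_x(f_{x-1}+f_{x+1})
\]
with an absolute constant. Initially $f_x$ vanishes outside the support of $O$. Iteration yields $f_x(t)\le C(vt/r)^r$ at distance $r\ge vt$ from that support, where $v$ is absolute.

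On sectors with at most $m$ atoms we have $\rho\ge4^{-m}$. There the operator norms of $[a_x,O(t)]$ and $[a_x^\dagger,O(t)]$ are at most $C2^mf_x$. Now build the ring from the support of $O$ by adding bonds alternately on the left and on the right, and finally close it. When $m$ sites are involved and $m$ is large, the new bond is at distance at least $m/3$ from the support. By Duhamel's formula it changes the expectation in $\ket{\psi_0}$ by at most
\[
Ct\sqrt m\,2^m(3vt/m)^{m/3}\le C2^{-m}\qquad\text{for }m\ge v_*t,
\]
if $v_*$ is large enough. Summation over $m$ shows that the thermodynamic limit exists and differs by $O(2^{-L})$ from the result on $L\ge v_*t$ sites. From now on we take $L=\lceil\ell/\eps^2\rceil$ and put $h=\ell/L$, so that $h/\eps^2\to1$.

The \emph{second step} is a Schrieffer-Wolff transformation \cite{Bravyi}, for which we need bounds that tolerate large occupations. Call $G=\sum_jG_j$ a \emph{local sum} if the $G_j$ are translates of a number-conserving operator on finitely many sites, with norm polynomially bounded in the number of atoms there. Commutators of local sums are local sums. Let $\pi_j$ project onto single occupancy of all sites in the support of $G_j$, so that $\sum_j(1-\pi_j)\le CV$. After subtraction of the constant $\bra{\psi_0}G_j\ket{\psi_0}$, each term splits into three parts:
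\[
(1-\pi_j)G_j\pi_j,\qquad \pi_jG_j(1-\pi_j),\qquad (1-\pi_j)G_j(1-\pi_j).
\]
By number conservation the first two are bounded and change $V$ by a bounded amount. By the Cauchy-Schwarz inequality their sums over $j$ have norm at most $C\sqrt{L(n+1)}$ on $\{V\le n\}$. We call the sum of the third the \emph{inner part}. It changes $V+1$ by at most a constant factor. The same inequality bounds its norm on $\{V\le n\}$ by $C(n+1)^b$ for some $b>0$, with no factor of $L$.

A family of vectors $\phi$ is \emph{tame} if $\|(V+1)^p\phi\|$ is bounded uniformly in $\eps$ and time for each $p$. A local sum maps tame vectors to $L$ times tame vectors, and an inner part maps tame vectors to tame vectors. A local sum whose terms commute with $V$ consists of a constant and an inner part only.

Choose $S=\sum_{r=1}^{12}\eps^rS_r$ such that the formal series $e^{-S}(V+\eps K)e^S$ commutes with $V$ through order $\eps^{12}$. At each order $[V,S_r]$ has to cancel the part of a known local sum which changes $V$. These changes are integers, so the solution is an integral of $e^{i\theta V}(\cdot)e^{-i\theta V}$ over one period with a bounded weight. Thus each $S_r$ is an anti-Hermitian local sum without constant. In particular,
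\begin{equation}
S_1=\sqrt2(B^\dagger-B)+\text{inner part},\qquad B^\dagger=\sum_j\big(\ket{2,0}+\ket{0,2}\big)\bra{1,1}_{j,j+1}.
\end{equation}

Let $\tilde S=\Pi S\Pi$, where $\Pi$ projects onto $V\le\eps^{-1/b}$ and $b$ is valid for all $S_r$. The inner part of $\tilde S$ is bounded, and it connects only dyadic ranges of $V+1$ which are a bounded number of steps apart. Since also $\eps\sqrt L=O(1)$, the bounds above give
\[
\|[(V+1)^p,\tilde S]\,(V+1)^{-p}\|\le C_p .
\]
By Gronwall's inequality $e^{s\tilde S}$ preserves tameness for $|s|\le1$. In any fixed product of local sums acting on a tame vector, the projections $\Pi$ can be dropped with an error $O(\eps^\infty)$, meaning smaller than every power of $\eps$. Taylor's formula with integral remainder therefore gives, on tame vectors,
\begin{equation}
e^{-\tilde S}He^{\tilde S}=V/\eps+\text{const}+D+O(\eps^{12}L).
\end{equation}
Here $D$ is a Hermitian inner part, polynomial in $\eps$, whose terms commute with $V$. At $\eps=0$ it is the $V$-conserving part of $K$.

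The vector $\phi=e^{-\tilde S}\psi_0$ is tame and stays so under $V/\eps+D$. For $t=O(\eps^{-2})$, Duhamel's formula shows that $e^{-iHt}\psi_0$ equals $e^{\tilde S}e^{-i(V/\eps+D)t}\phi$ up to a phase and an error $O(\eps^8)$. As $\|O\|\le CL^2$, the resulting error in $\av O_t$ is $O(\eps^4)$.

By translation invariance we may replace $O$ by the mean $L^{-1}\sum_jO_j$ of its translates. We expand $e^{-\tilde S}\sum_jO_je^{\tilde S}$ to second order in $\eps$, with remainder $O(\eps^3L)$. A matrix element between $V=n$ and $V=n'\ne n$ carries the phase $e^{i(n-n')s/\eps}$. Derivatives of the remaining factor only produce powers of $D$, which preserve tameness. Integration by parts against $w(s)$ makes the sum of these terms $O(\eps^\infty)$. Among the $V$-conserving terms the constants add up to $LO_{\rm vac}$, because $e^S\psi_0$ is the perturbative ground state. The inner parts of first and second order contribute $O(\eps)$. Hence
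\begin{equation}\label{red}
\av O_t=O_{\rm vac}+\frac1L\int ds\,w(s)\bra\phi e^{iD(t+s)}Ae^{-iD(t+s)}\ket\phi+O(\eps^3),
\end{equation}
where $A$ is the $V$-conserving part of $\sum_j(O_j-O_0)$. The growth condition on $O$ gives $\pm A\le CV$. If $O\ge0$ and $O_0=0$, then $A\ge0$. Our estimates will hold along every sequence with $t\to\infty$ and $\eps^2t\to\tau$, so we can omit the integral over $s$.

The transformed initial state is asymptotically a coherent state of pairs:
\begin{equation}\label{coh}
\phi=e^{-2\ell}\sum_n\frac{(-\sqrt2\,\eps B^\dagger)^n}{n!}\,\psi_0+o(1).
\end{equation}
To see this, note that on tame vectors $\tilde S=\sqrt2\eps(B^\dagger-B)+O(\eps)$ and $[B,B^\dagger]=2L+O(1)$. Also $\|(\eps B^\dagger)^n\psi_0\|\le C^n\sqrt{n!}$. The vector $e^{-2s^2\eps^2L}\sum_{n\le n_0}(-\sqrt2s\eps B^\dagger)^n\psi_0/n!$ therefore solves $\partial_s\phi=-\tilde S\phi$ up to $C_{n_0}\eps+C^{n_0}/\sqrt{n_0!}$. Integrate to $s=1$, let $\eps\to0$, and then let $n_0\to\infty$.

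The \emph{third step} is the dynamics in a fixed sector $V=n$. This suffices, since by tameness the sectors $V>n_0$ contribute $O(1/n_0)$ to the expectation of $A$. In this sector $D$ is bounded uniformly in $\eps$. Each of its terms acts on at most $r_0$ consecutive sites, conserves both $V$ and the atom number there, and vanishes if all these sites are singly occupied. A doublon or hole contributes $1/2$ to $V$, and a higher occupation contributes at least $2$. A term which sees one or two particles can therefore only move them. In particular, isolated particles hop freely with a smooth dispersion $-2J_\sigma\cos k+O(\eps)$. In the same way $A$ acts on isolated particles as multiplication by $\sum_io_{\sigma_i}(k_i)$.

We next associate quantum states with functions on the histories with $n$ sources. Fix the orientations and let $F(X,k)=\chi(X)f(k)$, where $\chi$ and $f$ are smooth with compact supports in $\{0<X_1<\dots<X_n<\ell\}$ and $(0,\pi)^n$. Define
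\begin{equation}
WF=h^{n/2}\sum_{x,r}\int d^nk\,F(hx,k)\prod_{i=1}^n\sqrt{\tfrac2\pi}\,\sin(k_ir_i)\;\ket{x,r}.
\end{equation}
In $\ket{x,r}$ the $i$th pair occupies the sites $x_i$ and $x_i+r_i$, with $1\le r_i\le h^{-1/2}$. We extend $W$ linearly to finite sums of such $F$, with any orientations. Riemann sums, unitarity of the sine transform and \eqref{coh} give, for the component $\phi_n$ of $\phi$ in our sector,
\begin{equation}\label{iso}
(WF,WF')\to(F,F'),\qquad(\phi_n,WF)\to(F_0,F),\qquad\|\phi_n\|\to\|F_0\|.
\end{equation}
Here $F_0=e^{-2\ell}\prod_i(-2\sin k_i/\sqrt\pi)$, and $|F_0|^2$ is exactly the Poisson probability density of the sources.

Let $A_\tau=\sum_io_{\sigma_i}(k_i(\tau))$ be the classical value of $A$. On the regular set it is smooth and locally independent of $X$. We claim that for $F$ supported in that set
\begin{equation}\label{egorov}
\big\|Ae^{-iDt}WF-e^{-iDt}W(A_\tau F)\big\|\to0 .
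\end{equation}
By a partition of unity we may assume that $F=\chi f$ is supported in a small neighbourhood of one regular reference history.

We approximate $e^{-iDt}WF$ by wave packets of $2n$ labelled particles,
\begin{equation}\label{packet}
u(x,t)=\big(2\pi i\sqrt{2\pi h}\big)^{-n}\int d^nX\,\chi(X)\int d^{2n}p\;\gamma(p)\,e^{i[R(p)\cdot x-E(p)t-\Theta(p,X)/h]} .
\end{equation}
Now $x\in\mathbb Z^{2n}$ lists all positions, and the initial momenta of pair $i$ are $(P_i-k_i,k_i)$. The function $E$ is the sum of the exact one-particle dispersions of $D$. Initially $R(p)=p$, $\Theta=\sum_iP_iX_i$ and $\gamma=f(k)\vartheta(P)$, where $\vartheta$ is a smooth cutoff of small fixed support which equals one near $P=0$. Collisions will turn $R$ into a local diffeomorphism with $E\circ R=E$ and will multiply $\gamma$ by smooth factors. Before a collision across the origin we shift one coordinate by $L$, which adds a smooth function of $p$ to $\Theta$. All these functions depend smoothly on $\eps$.

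Two properties of \eqref{packet} will be used. First, let
\begin{equation}\label{line}
\xi=R'(p)^{-T}\big(\nabla_p\Theta+ht\,\nabla E\big),
\end{equation}
where $R'$ is the Jacobian matrix and $(p,X)$ ranges over the supports. If $hx$ keeps a fixed positive distance from all these points, repeated integration by parts in $p$ makes $u$ smaller than every power of $(|x|+1/h)^{-1}$. The packet is thus confined to a narrow bundle of straight trajectories, and it can be cut off and placed on the ring with an error $O(h^\infty)$. While the particles in this bundle keep a positive scaled distance, $u$ solves $i\dot u=Du$ up to $O(h^\infty)$. Second, Plancherel's theorem gives
\begin{equation}\label{planch}
\|u\|^2\le Ch^{-n}\int d^{2n}p\,|\hat\chi(P/h)|^2\,|\gamma(p)|^2 .
\end{equation}
A smooth factor in $\gamma$ can therefore be replaced by its value at $P=0$, $\eps=0$ with an error $o(1)$.

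Consider first the emission of the pairs. At $\eps=0$ the relative coordinate of a pair hops with amplitude $J_++J_-=3$ and cannot reach $r=0$. Hence $DWF=W(E_0F)+o(1)$ with $E_0=-6\sum_i\cos k_i$. For fixed $t_1$ it follows that $e^{-iDt_1}WF=W(e^{-iE_0t_1}F)+o(1)$. Write each sine as two exponentials. Since $\partial E_0/\partial k_i>0$, a term containing some $e^{-ik_ir_i}$ has no stationary point for $r_i\ge1$ and has norm $O(t_1^{-2})$. Up to $o(1)$, the remaining term is $u(t_1)$ restricted to $r_i\ge1$.

Take $\delta>0$ so small that different pairs stay apart for $ht\le\delta$. For large $t$ the part of $u(t)$ with $r_i\le2r_0$ has norm $O(t^{-2})$, uniformly in $\eps$. This follows by integration by parts in $k_i$ and Plancherel's theorem in the other variables. The restricted packet therefore solves the Schr\"odinger equation up to $O(t^{-2})+O(h^\infty)$ for $t_1\le t\le\delta/h$. By Duhamel's formula the total error is $O(1/t_1)+o(1)$. As $t_1$ is arbitrary, $e^{-iDt}WF=u(t)+o(1)$ whenever $t\to\infty$ and $ht\le\delta$.

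To pass a collision we need the two-body scattering states of $D$, including its corrections in $\eps$. Write the wave function of the colliding particles as $e^{iPx_1}\Phi(r)$ with $r=x_2-x_1$. Here $r\ge1$ for equal species and $r\ne0$ otherwise. On $\Phi$ the operator $D$ acts as a finite-range operator $D_P$. At $\eps=0$ it reads
\[
D_P\Phi(r)=-(J_1e^{-iP}+J_2)\Phi(r+1)-(J_1e^{iP}+J_2)\Phi(r-1),\qquad\Phi(0)=0 .
\]
The relative velocity in a collision is non-zero. So the hopping coefficient does not vanish, and the implicit function theorem continues the rule \eqref{coll} to the dispersions at small $\eps$. We seek an eigenfunction, with the energy $E_{12}$ of the incoming particles, of the form
\begin{equation}\label{scat}
\Phi(r)=\mathbf 1_{r\ge1}\big(e^{ik_2r}+c_{\rm r}e^{ik_2'r}\big)+c_{\rm t}\mathbf 1_{r\le-1}e^{ik_2r}+\eta(r),\qquad\sup_re^{|r|}|\eta(r)|<\infty .
\end{equation}
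The transmitted wave is omitted for equal species.

Applied to any of the three truncated plane waves, $D_P-E_{12}$ gives a function of finite support. The eigenvalue equation is thus an inhomogeneous linear equation for $(c_{\rm r},c_{\rm t},\eta)$ with values in the Banach space defined in \eqref{scat}. It depends smoothly on $(k_1,k_2,\eps)$. At $\eps=0$ its linear part is bijective. Indeed, both homogeneous solutions are plane waves, so on each half-line the recurrence with a decaying source has exactly one decaying solution, found by summing from infinity. The condition at $r=0$ then fixes $c_{\rm r}$ and $c_{\rm t}$. At $\eps=0$ the solution is $(-1,0,0)$. A Neumann series gives a smooth solution for small $\eps$, with $c_{\rm t}=O(\eps)$.

Let the reference history have a collision at time $\tau_c$. For $|ht-\tau_c|\le\delta$, replace the plane wave of the two particles in \eqref{packet} by the scattering state. If several disjoint pairs collide at $\tau_c$, use the product of their scattering states. The result is an exact solution for the Hamiltonian in which only the colliding partners interact. Its plane-wave terms are truncated packets of the form \eqref{packet}. The reflected phase equals the incoming one at $r=0$, identically in $p$. Its trajectories \eqref{line} therefore leave the collision points with the outgoing velocities. The term $\eta$ multiplies the incoming wave by $e^{-ik_2r}\eta(r)$, whose $p$-derivatives are all $O(e^{-|r|/2})$. It is confined to the incoming bundle and is negligible unless $hr$ is small.

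We choose first $\delta$ and then the supports sufficiently small. Throughout the window, particles which are not collision partners are then far apart in every term, so we have a solution for $D$ up to $O(h^\infty)$. At $\tau_c-\delta$ the incoming bundle has $r>0$ and the reflected bundle has $r<0$. Only the incoming packet survives the truncations in \eqref{scat}. At $\tau_c+\delta$ the signs are reversed, and only the reflected and transmitted packets survive. By \eqref{planch} the transmitted one has norm $O(\eps)$. By unitarity it can be discarded for all later times.

After finitely many collisions, $e^{-iDt}WF$ equals a packet \eqref{packet} up to $o(1)$. Its map $R$ is the composition of the collision maps, and its amplitude $\gamma$ is $f$ times a smooth factor independent of $f$. At the final time all particles are isolated, up to a component of norm $o(1)$. So $A$ multiplies $\gamma$ by $\sum_io_{\sigma_i}(R(p)_i)$, which by \eqref{planch} can be replaced by $A_\tau(k)$. This is the packet which the same construction assigns to $A_\tau F$, and \eqref{egorov} follows.

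It remains to apply \eqref{egorov} to the initial state. Write $\phi_n=WF+\phi'$ and $A(t)=e^{iDt}Ae^{-iDt}$. By \eqref{iso} and \eqref{egorov},
\[
(\phi_n,A(t)\phi_n)=\int A_\tau\big(2\,{\rm Re}\,\bar F_0F-|F|^2\big)+(\phi',A(t)\phi')+o(1),\qquad\|\phi'\|\to\|F_0-F\| .
\]
Since the regular set is open, $F$ can be taken arbitrarily close to $F_0\mathbf 1_{\rm reg}$ in $L^2$. The integral then approaches the classical expectation of $A_\tau\mathbf 1_{\rm reg}$ in this sector. The second term is at most $Cn\|\phi'\|^2$ in modulus, and $\|\phi'\|^2$ approaches the probability of a non-regular history with $n$ sources. This term is non-negative if $A\ge0$. Summing over $n$ and inserting into \eqref{red}, with $L\eps^2\to\ell$, proves \eqref{kin}.

We turn to the thermal value \eqref{therm}. Write the Gibbs weight as $e^{-\beta H+\mu(N-L)}$ and put $z_\pm=e^{-\beta/2\eps\pm\mu}$. Consider the square $|z_\pm/\eps^2-4|\le1$, on which $\beta=O(\eps\ln\eps^{-1})$ and $\mu=O(1)$. We expand in the hopping, as in Ref.~\cite{Ueltschi}. For a set $\Gamma$ of bonds, let $Z(\Gamma)$ be the partition function with hopping on $\Gamma$ only, divided by the one without hopping. Replace the factor $\beta$ in front of the hopping on each bond by a separate complex variable of modulus at most one. The hopping then has norm at most $2N$ when the sites involved hold $N$ atoms. The sums $\sum_ne^{2n-\beta(n-1)^2/2\eps+\mu(n-1)}$ are uniformly bounded, so $|Z(\Gamma)|\le C^{|\Gamma|}$.

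The polymer weight $\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}Z(\Gamma')$ factorizes over connected components and vanishes when any bond variable does. By the Schwarz lemma it is at most $(C\beta)^{|\Gamma|}$. Inserting $O$ costs only a constant. For such weights and small $\beta$, the cluster expansion converges uniformly in the volume, and the clusters of at least three bonds attached to a given finite set contribute $O(\beta^3)$ \cite{KP}. Up to $O(\beta^3)=o(\eps^2)$ we may thus compute $\av O_{\rm therm}$ on a fixed ring of $L_0$ sites.

On this ring ordinary perturbation theory applies. The lowest state with $L_0$ atoms gives $O_{\rm vac}+O(\eps^3)$. Relative to it, the $L_0$ lowest states with $L_0\pm1$ atoms have weights $z_\pm(1+O(\beta))$, and they span the states $\ket{\pm,x}$ up to $O(\eps)$. All other levels lie within $2N$ of a value of $V/\eps$ with $V\ge1$, and together contribute $O(\eps^4)$. Hence, uniformly on the square,
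\[
\av O_{\rm therm}=O_{\rm vac}+\sum_\sigma z_\sigma\int_{-\pi}^\pi\frac{dk}{2\pi}\,o_\sigma(k)+o(\eps^2).
\]
The ground-state value of $V+\eps K$ per site is $-4\eps^2+o(\eps^2)$. Unit density and zero energy therefore require $z_+-z_-=o(\eps^2)$ and $(z_++z_-)/2=4\eps^2+o(\eps^2)$. Brouwer's theorem gives a solution in the square, and every solution there has $z_\pm=4\eps^2+o(\eps^2)$. By convexity of the pressure the solutions form a convex set in $(\beta,\mu)$, so none lies outside. This proves \eqref{therm}.

Equation \eqref{kin} gives the exact limit at time $\tau$ whenever $\Delta(\tau)=0$. We have not proved that $\Delta$ vanishes for $\tau>0$, and none of the results above relies on it. We can, however, show that only one kind of event could contribute: four or more particles would have to converge to a point through infinitely many collisions.

To this end fix the orientations and a finite sequence of collisions. The final trajectories are given by \eqref{line} at $\eps=0$ and $P=0$. They are affine in $X$ and analytic on the whole torus of momenta, because the denominator in \eqref{coll} does not vanish for unequal species. For the two gaps $g_1,g_2$ between three consecutive particles, put $\Lambda=g_1\dot g_2-g_2\dot g_1$. This quantity is constant in free flight and vanishes if the three particles meet. Collisions among the three only change its sign, so it also vanishes if they alone converge to a point. There are countably many sequences, so it suffices to show that the analytic function $\Lambda(X,k)$ is not identically zero.

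Write the gaps as $\alpha_j\cdot\xi+\text{const}$, where $\alpha_j$ has one entry $1$ and one entry $-1$, and let $\lambda_j=R'(0)^{-1}\alpha_j$. Denote the doublon and hole entries of $\lambda_j$ belonging to source $i$ by $\lambda_j^{i,\pm}$. The part of $\Lambda$ which is linear in both $X$ and $k$ is $u_1v_2-u_2v_1$, where
\[
u_j=\sum_i(\lambda_j^{i,+}+\lambda_j^{i,-})X_i,\qquad v_j=\sum_i\pm2(2\lambda_j^{i,+}-\lambda_j^{i,-})k_i ,
\]
with signs given by the orientations. The pairs $(u_1,v_1)$ and $(u_2,v_2)$ are linearly independent. This part can therefore vanish only if $u_1=u_2=0$ or $v_1=v_2=0$.

At zero momentum a collision acts on $\lambda$ in one of two ways. It exchanges two entries of equal species, or it maps a doublon entry and a hole entry to $(\lambda^+,\lambda^-)-\frac23(2\lambda^+-\lambda^-)(1,-1)$. All entries thus lie in $\mathbb Z[1/3]$, and modulo $2$ they are only permuted within each species. So $\lambda_1$ and $\lambda_2$ each have two odd entries, and they share exactly one. If $u_1=u_2=0$, the two odd entries of each would belong to a single source, which is impossible. If $v_1=0$, then $\lambda_1^{i,-}=2\lambda_1^{i,+}$ for all $i$. The hole entries are even, so $\alpha_1$ is supported on doublons. Divisibility of all hole entries by $4$ is preserved by collisions. Hence all $\lambda_1^{i,+}$ are even too, which is again impossible.

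Finally, a collision exactly at time $\tau>0$ has probability zero. The map $R$ is odd, so the time-independent part of a gap is even in $k$ and its time derivative is odd. If the gap vanished identically at $\tau$, both parts would vanish, which would give $u_j=v_j=0$ and $\lambda_j=0$.

Several questions remain for future work. Excluding the collapse of four or more particles is now a purely classical problem, and it would turn \eqref{kin} into an equality at all scaled times. One could then ask whether $\nu^\tau_\sigma$ approaches the flat thermal distribution as $\tau\to\infty$. Our results are asymptotic in $J/U$ and do not describe the crossover at intermediate interactions. They also do not resolve the connected parity correlations beyond nearest neighbours, which are $o(\eps^2)$ in both the metastable and the thermal state. Reaching order $\eps^4$ would require control of pairs which are created next to each other, and hence of four-body scattering on the lattice.

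\end{document}
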